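\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}
\DeclareMathOperator{\rk}{rk}

\title{A solution to a problem of Zhelezov on arithmetic progressions in product sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhelezov proved that if \(B\) is a set of \(n\) positive integers, then every arithmetic progression in the product set \(BB\) has length \(O(n\log n)\). For sets of complex numbers he obtained \(O(n^{3/2})\), and \(O_\varepsilon(n^{1+\varepsilon})\) under the Generalized Riemann Hypothesis. He left open the problem of improving the first of these bounds unconditionally.

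We show unconditionally that the maximum length over \(\mathbb C\) is \((2+o(1))n\log n\). More precisely, the smallest set \(B\subseteq\mathbb C\) for which \(BB\) contains an \(N\)-term progression has size
\(\pi(N/2)+\Theta(N^{2/3}/\log^2N)\).
The main step is that, for large \(N\), every \(N\)-term progression of complex numbers contains \(\pi(N/2)\) multiplicatively independent terms, which is best possible. The proof combines the product formula with an inequality for orthogonal projections.
\end{abstract}

\section{Introduction}
A recurring question in combinatorial number theory is how much additive structure a set can have when it is generated by few elements under multiplication. Well-known forms of it are the sum-product problem~\cite{ES} and the study of unit equations~\cite{BS}. Another goes back to Erd\H{o}s~\cite{Erdos}, and asks how small a set \(B\) of positive integers can be if the product set \(BB=\{bb':b,b'\in B\}\) contains \([N]=\{1,\dots,N\}\). The answer is \(\pi(N)+\Theta(N^{2/3}/\log^2N)\); see Pach and S\'andor~\cite{PS}.

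Zhelezov~\cite{Z1,Z2,Z3} replaced \([N]\) by an arbitrary arithmetic progression. (All our progressions have nonzero difference.) For a set \(B\) of \(n\) positive integers, he showed that a progression in \(BB\) has length \(O(n\log n)\)~\cite{Z2}. He later extended the two-term estimate above to all progressions of positive integers~\cite{Z3}.

Much less was known for \(B\subseteq\mathbb C\). Here Zhelezov proved the bound \(O(n^{3/2})\) in~\cite{Z1}. In~\cite[Theorem~1.2]{Z2} he obtained \(O_\varepsilon(n^{1+\varepsilon})\), assuming the Generalized Riemann Hypothesis for Dedekind zeta functions, and stated the unconditional improvement of \(O(n^{3/2})\) as an open problem. The difficulty is that the progression may lie in a number field whose degree and discriminant grow with \(n\). Such fields can have a real effect: they underlie the recent disproof of the sum-product conjecture over \(\mathbb R\)~\cite{BSSZ}.

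We solve Zhelezov's problem, with the sharp leading constant and the correct order of the second term.

\begin{theorem}\label{thm:main}
Let \(N\) be sufficiently large and put \(M=\lfloor N/2\rfloor\). If \(B\subseteq\mathbb C\) and \(BB\) contains an arithmetic progression of length \(N\), then
\[
 |B|\ge \pi(M)+\frac{M^{2/3}}{\log^2M}.
\]
\end{theorem}

Only the constant in the second term can be improved. By~\cite[Theorem~1]{PS}, for large \(M\) there is a set \(B_0\) of at most \(\pi(M)+300.8\,M^{2/3}/\log^2M\) positive integers with \([M]\subseteq B_0B_0\). Put
\[
 B=B_0\cup\{0,-1,\dots,-\lfloor\sqrt M\rfloor\}.
\]
When an element of \([M]\) is a product of two positive integers, the smaller one is at most \(\sqrt M\). Hence \(BB\) contains \(\{-M,\dots,M\}\), which has at least \(N\) terms, while \(|B|\le\pi(M)+301M^{2/3}/\log^2M\) for large \(M\). By the prime number theorem, the longest progression that the product set of \(n\) complex numbers can contain therefore has length \((2+o(1))n\log n\).

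Theorem~\ref{thm:main} rests on a statement that does not involve product sets. For a finite set \(P\subseteq\mathbb C\), let \(\rk(P)\) be the rank of the multiplicative group generated by \(P\setminus\{0\}\). Equivalently, it is the largest number of multiplicatively independent elements of \(P\setminus\{0\}\).

\begin{theorem}\label{thm:rank}
There is an absolute constant \(N_0\) such that every arithmetic progression \(P\subseteq\mathbb C\) of length \(N\ge N_0\) satisfies
\(
 \rk(P)\ge\pi(N/2).
\)
If moreover \(0\notin P\), then
\(
 \rk(P)\ge 0.505\,N/\log N.
\)
\end{theorem}

Any \(N\) consecutive elements of \(\{-M,\dots,M\}\) give equality in the first bound. We do not determine the best constant in the second; the example \(P=[N]\) shows that it is at most \(1\).

Let \(p_k\) denote the \(k\)th prime. Since \(\pi(N/2)\le r\) holds exactly when \(N\le 2p_{r+1}-1\), we obtain the following.

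\begin{cor}\label{cor:group}
Let \(r\) be sufficiently large and let \(\Gamma\le\mathbb C^\times\) have rank at most \(r\). Then every arithmetic progression in \(\Gamma\cup\{0\}\) has length at most \(2p_{r+1}-1\). Equality is attained when \(\Gamma\) is generated by \(-1,p_1,\dots,p_r\).
\end{cor}

In particular, the bound \((2+o(1))n\log n\) remains true if we allow products and quotients of any number of elements of \(B\). The best earlier bound we know that depends on \(r\) alone is exponential in \(r\), and follows from the theorem of Beukers and Schlickewei~\cite{BS} on unit equations. For a fixed irrational algebraic number \(\alpha\), a lemma of Cassels~\cite{Cassels} shows that a positive proportion of \(\alpha+1,\dots,\alpha+N\) are multiplicatively independent, but only once \(N\) is large in terms of \(\alpha\).

The proof of Theorem~\ref{thm:rank} adapts an argument of Erd\H{o}s for integer progressions, in which one discards, for each prime, a term of largest valuation; see~\cite{Moree} and~\cite[Lemma~3.2]{Z2}. In a field of large degree this could discard every term. We use instead an orthogonal projection to select one small set of terms that serves all places at once. The deepest analytic input is the prime number theorem, so we do not rely on any of the recently announced results on zeros of \(L\)-functions.

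\section{Proof of Theorem~\ref{thm:rank}}
Write \(P=\{\lambda(\alpha+j):j\in[N]\}\) with \(\lambda\ne0\), and put \(M=\lfloor N/2\rfloor\). If \(0\in P\), then \(P/\lambda\) is an interval of integers containing \(0\), and so
\begin{equation}\label{eq:zero}
 \{\mu,2\mu,\dots,M\mu\}\subseteq P\qquad\text{for some }\mu\in\{\lambda,-\lambda\}.
\end{equation}
The group generated by these numbers contains every prime up to \(M\). Thus \(\rk(P)\ge\pi(M)=\pi(N/2)\).

From now on suppose that \(0\notin P\). Let \(\Gamma\) be the group generated by \(\alpha+1,\dots,\alpha+N\), let \(r\) be its rank, and put \(Q=N/\log N\). As \(\rk(P)\ge r-1\) and \(\pi(N/2)=(\frac12+o(1))Q\), both assertions will follow from
\begin{equation}\label{eq:goal}
 r\ge0.506\,Q.
\end{equation}
For transcendental \(\alpha\) we have \(r=N\). So we assume that \(\alpha\) is algebraic of degree \(d\), and that \(r\le Q\).

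Fix a sufficiently large integer \(K\ge4\), independent of \(N\) and \(\alpha\), and put \(\eta=K^{-1/2}\). Constants in \(O(\cdot)\) are absolute, and those in \(O_K(\cdot)\) depend only on \(K\). Terms \(o(1)\) tend to zero as \(N\to\infty\) with \(K\) fixed, uniformly in \(\alpha\) and \(d\).

We need one fact from linear algebra. It is a coordinatewise relative of the trace bound for the rank of a matrix with large diagonal entries, for which see~\cite{Alon}. For a subspace \(U\subseteq\mathbb R^N\) and \(j\in[N]\), let \(\ell_j(U)\) be the squared length of the orthogonal projection of the \(j\)th standard basis vector onto \(U\).

\begin{lemma}\label{lem:proj}
Let \(U\) be a subspace of \(\mathbb R^N\).
\begin{enumerate}[(i)]
\item We have \(\sum_j\ell_j(U)=\dim U\), and \(w(j)^2\le\ell_j(U)\|w\|^2\) for all \(w\in U\) and \(j\in[N]\).
\item Fix \(j\in[N]\), and let \(w_1,\dots,w_t\in U\) have pairwise disjoint supports outside \(j\). Put \(x_\nu=w_\nu(j)\) and \(R_\nu=\|w_\nu\|^2-x_\nu^2\). If every \(x_\nu\) is positive and \(\sum_\nu x_\nu\le T\), then
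\[
 \ell_j(U)\ge\sum_{\nu=1}^t\frac{x_\nu^2}{Tx_\nu+R_\nu}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
Let \(\Pi\) be the orthogonal projection onto \(U\). Its diagonal entries are the \(\ell_j(U)\), and \(w(j)=\langle w,\Pi e_j\rangle\) for \(w\in U\). Taking the trace and applying the Cauchy--Schwarz inequality gives (i).

For (ii), put \(y_\nu=x_\nu/(Tx_\nu+R_\nu)\) and \(w=\sum_\nu y_\nu w_\nu\). Then \(S=w(j)=\sum_\nu y_\nu x_\nu\) is the claimed lower bound. By Cauchy--Schwarz, \(S^2\le T\sum_\nu y_\nu^2x_\nu\). Hence
\[
 \|w\|^2=S^2+\sum_\nu y_\nu^2R_\nu\le\sum_\nu y_\nu^2(Tx_\nu+R_\nu)=S.
\]
Now (i) gives \(S^2\le\ell_j(U)S\), as required.
\end{proof}

We apply this to the \(r\)-dimensional space
\[
 W=\bigl\{(\chi(\alpha+1),\dots,\chi(\alpha+N)):\chi\in\operatorname{Hom}(\Gamma,\mathbb R)\bigr\}.
\]
Write \(\ell_j=\ell_j(W)\), and set
\[
 E=\{j\in[N]:\ell_j>1-\eta\},\qquad J=[N]\setminus E.
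\]
By Lemma~\ref{lem:proj}(i), we have \(|E|\le2r\) and
\begin{equation}\label{eq:nospike}
 \eta\,w(j)^2\le\sum_{j'\ne j}w(j')^2\qquad\text{for all }w\in W\text{ and }j\in J.
\end{equation}

Let \(\alpha_1,\dots,\alpha_d\) be the conjugates of \(\alpha\), and let
\[
 f(x)=a\prod_{i=1}^d(x+\alpha_i)\in\mathbb Z[x]
\]
be primitive, with \(a\ge1\). For \(j\in[N]\), the number \(f(j)\) is a nonzero integer. For each prime \(p\), fix an extension of the valuation \(v_p\) to \(\overline{\mathbb Q}\) with \(v_p(p)=1\), and define
\[
 u_{p,i}(j)=\max\{0,v_p(\alpha_i+j)\}\qquad(j\in[N]).
\]
If \(v_p(\alpha_i)<0\), then \(u_{p,i}=0\). Otherwise \(u_{p,i}(j)=v_p(\alpha_i+j)\) for every \(j\). In both cases \(u_{p,i}\in W\). Likewise, the vector \((\log|\alpha_i+j|)_{j\in[N]}\) lies in \(W\). Gauss's lemma gives
\begin{equation}\label{eq:gauss}
 v_p(a)=-\sum_{i}\min\{0,v_p(\alpha_i)\},
 \qquad\text{and hence}\qquad
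 v_p(f(j))=\sum_{i}u_{p,i}(j).
\end{equation}
We call a prime \emph{large} if it exceeds \(N/K\). Note that the product of two large primes, equal or not, exceeds \(N\).

\begin{claim}\label{claim:local}
Let \(p\) be a prime, let \(1\le i\le d\), and write \(u=u_{p,i}\).
\begin{enumerate}[(a)]
\item We have
\(
 \sum_{j\in J}u(j)\le\frac{N}{p-1}+\sqrt{\frac{6N}{\eta p}}.
\)
If \(p\ge N\), then \(u\) vanishes on \(J\).
\item If \(p\) is large, then the support of \(u\) lies in one residue class modulo \(p\), and so has at most \(\lceil N/p\rceil\le K\) elements. At most one entry of \(u\) exceeds \(1\), and \(u(j)\le K\) for every \(j\in J\).
\end{enumerate}
\end{claim}

\begin{poc}
Choose \(j^*\in[N]\) at which \(u\) is largest. The ultrametric inequality gives
\begin{equation}\label{eq:ultra}
 u(j)\le v_p(j-j^*)\qquad\text{for }j\ne j^*.
\end{equation}
For each \(e\ge1\), at most \((j^*-1)/p^e+(N-j^*)/p^e\le N/p^e\) of the indices \(j\ne j^*\) satisfy \(p^e\mid j-j^*\). Therefore
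\[
 \sum_{j\ne j^*}u(j)\le\frac N{p-1},
 \qquad
 \sum_{j\ne j^*}u(j)^2\le N\sum_{e\ge1}\frac{2e-1}{p^e}\le\frac{6N}p.
\]
If \(j^*\in J\), then \eqref{eq:nospike} gives \(u(j^*)^2\le6N/(\eta p)\). This proves the inequality in (a). When \(p\ge N\), the vector \(u\) vanishes outside \(j^*\) by \eqref{eq:ultra}, and then it vanishes on \(J\) by \eqref{eq:nospike}.

If \(p\) is large, then \(p^2>N\). So \eqref{eq:ultra} shows that \(u(j)\le1\) for \(j\ne j^*\), and that \(u(j)=0\) unless \(j\equiv j^*\pmod p\). If \(j^*\in J\), then \eqref{eq:nospike} gives \(u(j^*)\le\sqrt{K/\eta}\le K\). This proves (b).
\end{poc}

We next control the size of \(\alpha\), which we measure by
\[
 h=\frac1d\Bigl(\log a+\sum_{i=1}^d\log\max\{N,|\alpha_i|\}\Bigr).
\]
The classical estimates
\begin{equation}\label{eq:primes}
 \sum_{p\le x}\frac{\log p}{p-1}=\log x-\gamma+o(1),
 \qquad
 \sum_{p\le x}\frac{\log p}{\sqrt p}=O(\sqrt x)
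\end{equation}
will be used, where \(\gamma\) is Euler's constant; both follow from the prime number theorem~\cite{MV}.

\begin{claim}\label{claim:height}
We have \(h\le\log N+O_K(1)\) and
\begin{equation}\label{eq:arch}
 \frac1d\sum_{j\in J}\log|f(j)|\ge|J|\log N-(1+\log2+o(1))N.
\end{equation}
\end{claim}

\begin{poc}
We first show that, for each \(i\),
\begin{equation}\label{eq:oneconj}
 \sum_{j\in J}\log\frac{|\alpha_i+j|}{N}\ge-(1+\log2+o(1))N.
\end{equation}
If \(|\alpha_i|\ge2N\), then every term is nonnegative. Otherwise, list \([N]\) as \(j_0,\dots,j_{N-1}\) in nondecreasing order of \(|\alpha_i+j|\). A disc containing \(t+1\) integers has radius at least \(t/2\). Hence
\(
 t/2\le|\alpha_i+j_t|\le3N
\)
for \(1\le t\le N-1\). The terms of \eqref{eq:oneconj} with \(j\ne j_0\) thus sum to at least
\[
 \sum_{t=1}^{N-1}\log\frac t{2N}\ge\log\frac{N!}{(2N)^N}\ge-(1+\log2)N.
\]
If \(j_0\in J\), apply \eqref{eq:nospike} to \((\log|\alpha_i+j|)_j\). This gives \(\log|\alpha_i+j_0|=O_K(\sqrt N\log N)\), so the remaining term is \(o(N)\). We have proved \eqref{eq:oneconj}. Averaging over \(i\) and using \(a\ge1\) gives \eqref{eq:arch}.

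We also have
\[
 \sum_{j\in J}\log|\alpha_i+j|\ge|J|\log\max\{N,|\alpha_i|\}-O(N).
\]
This follows from \eqref{eq:oneconj} when \(|\alpha_i|<2N\), and from \(|\alpha_i+j|\ge|\alpha_i|/2\) otherwise. Together with \eqref{eq:gauss}, Claim~\ref{claim:local}(a) and \eqref{eq:primes}, it yields
\[
 |J|h-O(N)\le\frac1d\sum_{j\in J}\log|f(j)|
 \le\sum_{p<N}\Bigl(\frac N{p-1}+\sqrt{\frac{6N}{\eta p}}\Bigr)\log p
 =N\log N+O_K(N).
\]
Since \(|J|\ge N-2N/\log N\), the bound on \(h\) follows.
\end{poc}

Consequently, there is a constant \(C_K\) such that
\begin{equation}\label{eq:size}
 a\le C_K^d\qquad\text{and}\qquad|f(j)|\le(2e^h)^d\le(C_KN)^d\quad\text{for all }j\in[N].
\end{equation}
This settles the case \(d=1\). Indeed, a prime \(p\) with \(N^{2/3}<p\le N\) does not divide \(a\), so it divides some \(f(j)\), and no \(f(j)\) has two such prime factors. The corresponding vectors \(u_{p,1}\) are nonzero and have disjoint supports. Hence \(r\ge\pi(N)-N^{2/3}\), which implies \eqref{eq:goal}. We assume henceforth that \(d\ge2\).

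Define
\[
 L(j)=\frac1d\sum_{p\text{ large}}v_p(f(j)).
\]
We have \(dL(j)\log(N/K)\le\log|f(j)|\), so \eqref{eq:size} gives
\begin{equation}\label{eq:Lmax}
 L(j)\le1+o(1)\qquad\text{for all }j\in[N].
\end{equation}
By Claim~\ref{claim:local}, only primes \(p<N\) divide the values \(f(j)\) with \(j\in J\), and
\begin{equation}\label{eq:oneprime}
 \frac1d\sum_{j\in J}v_p(f(j))\le K^2\qquad\text{for each large prime }p.
\end{equation}
The next claim shows that large primes must occur often. Write \(H_k=1+\frac12+\dots+\frac1k\).

\begin{claim}\label{claim:mass}
\(\displaystyle
 |E|+\sum_{j\in J}L(j)\ge\bigl(H_{K-1}-1-\log2-O(K^{-1/4})-o(1)\bigr)Q.
\)
\end{claim}

\begin{poc}
The large primes contribute at most \(\log N\sum_{j\in J}L(j)\) to the left-hand side of \eqref{eq:arch}. By Claim~\ref{claim:local}(a) and \eqref{eq:primes}, the other primes contribute at most
\[
 \sum_{p\le N/K}\Bigl(\frac N{p-1}+\sqrt{\frac{6N}{\eta p}}\Bigr)\log p
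 =N\bigl(\log N-\log K-\gamma+O(K^{-1/4})+o(1)\bigr).
\]
Substitute these bounds into \eqref{eq:arch} and divide by \(\log N\). The claim follows from \(|J|=N-|E|\) and \(H_{K-1}=\log K+\gamma+O(1/K)\).
\end{poc}

At this point the order of magnitude is already determined. From the vectors \(u_{p,i}\) with \(p\) large, choose a basis of their span. The supports of the basis vectors cover all \(j\) with \(L(j)\ne0\), so there are at most \(Kr\) such \(j\). The left-hand side in Claim~\ref{claim:mass} is therefore at most \((2K+2)r\), and \(r\) is at least a constant multiple of \(Q\). The rest of the section obtains the constant in \eqref{eq:goal}, by using the fact that different conjugates are seldom congruent modulo a large prime.

Let \(\Delta=a^{2d-2}\prod_{i\ne i'}(\alpha_i-\alpha_{i'})\), where the product is over ordered pairs. Up to sign this is the discriminant of \(f\), so it is a nonzero integer. Since
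\(|\alpha_i-\alpha_{i'}|\le2\max\{N,|\alpha_i|\}\max\{N,|\alpha_{i'}|\}\),
Claim~\ref{claim:height} gives \(\log|\Delta|\le2d^2h+d^2\log2\le3d^2\log N\). Thus
\begin{equation}\label{eq:discup}
 \sum_{p\text{ large}}v_p(\Delta)\le4d^2.
\end{equation}
On the other hand, \eqref{eq:gauss} gives
\[
 v_p(\Delta)=\sum_{i\ne i'}\Bigl(v_p(\alpha_i-\alpha_{i'})-\min\{0,v_p(\alpha_i)\}-\min\{0,v_p(\alpha_{i'})\}\Bigr).
\]
Every summand is nonnegative. If \(u_{p,i}(j)\) and \(u_{p,i'}(j)\) are both positive, then the summand equals \(v_p((\alpha_i+j)-(\alpha_{i'}+j))\). Hence, for every prime \(p\) and every \(j\in[N]\),
\begin{equation}\label{eq:disclow}
 v_p(\Delta)\ge\sum_{i\ne i'}\min\{u_{p,i}(j),u_{p,i'}(j)\}.
\end{equation}

\begin{claim}\label{claim:degree}
\(d\le2K^4\).
\end{claim}

\begin{poc}
Assume that \(d>2K^4\), and put
\(
 \beta_p(j)=\sum_i\min\{1,u_{p,i}(j)\}.
\)
Call a large prime \(p\) \emph{exceptional} if \(\beta_p(j)>d/K^4\) for some \(j\in[N]\). For such \(p\) and \(j\) we have \(\beta_p(j)>2\). As \(\min\{x,y\}\ge xy\) for \(x,y\in[0,1]\), inequality \eqref{eq:disclow} gives
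\[
 v_p(\Delta)\ge\beta_p(j)^2-\beta_p(j)\ge\frac{d^2}{2K^8}.
\]
By \eqref{eq:discup} there are at most \(8K^8\) exceptional primes. By \eqref{eq:oneprime} they contribute at most \(8K^{10}\) to \(\sum_{j\in J}L(j)\).

Now fix \(j\in J\), and let \(t\) be the number of large primes dividing \(f(j)\). Claim~\ref{claim:local}(b) gives \(v_p(f(j))\le K\beta_p(j)\) for each of them. So a non-exceptional large prime contributes at most \(K^{-3}\) to \(L(j)\). In view of \eqref{eq:Lmax}, these primes together contribute at most
\begin{equation}\label{eq:nonexc}
 \min\Bigl\{2,\frac t{K^3}\Bigr\}\le\frac{3t}{t+K^3}.
\end{equation}

Let \(W'\) be the image of \(W\) under the map that sets all coordinates in \(E\) to zero. For each large prime \(p\mid f(j)\), choose \(i\) with \(u_{p,i}(j)>0\), and let \(w_p\in W'\) be the image of \(u_{p,i}/u_{p,i}(j)\). Then \(w_p(j)=1\), and \(w_p\) is supported on at most \(K\) indices, all congruent to \(j\) modulo \(p\). In particular, the supports of the \(w_p\) are pairwise disjoint outside \(j\).

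Every entry of \(w_p\) lies in \([0,K]\). If \(u_{p,i}(j)\ge1\), this follows from Claim~\ref{claim:local}(b). If \(u_{p,i}(j)<1\), it holds because \(u_{p,i}\) is then constant on the residue class of \(j\). Thus \(\|w_p\|^2\le K^3\), and Lemma~\ref{lem:proj}(ii) with \(T=t\) gives \(\ell_j(W')\ge t/(t+K^3)\). Hence \eqref{eq:nonexc} is at most \(3\ell_j(W')\).

Summing over \(j\in J\) and using \(\dim W'\le r\), we obtain
\[
 |E|+\sum_{j\in J}L(j)\le2r+3r+8K^{10}\le6Q.
\]
Since \(K\) is sufficiently large, this contradicts Claim~\ref{claim:mass}.
\end{poc}

The degree is now bounded and \(dL(j)\) is an integer, so \eqref{eq:Lmax} improves to
\begin{equation}\label{eq:Lone}
 L(j)\le1\qquad\text{for all }j\in[N].
\end{equation}
Call a prime \(p\) with \(N/K<p<N\) \emph{bad} if \(p\mid\Delta\), or if \(d=2\) and \(p^2\mid f(j)\) for some \(j\in[N]\). Call the other primes in this range \emph{good}.

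There are \(O_K(N^{2/3})\) bad primes. Those dividing \(\Delta\) number at most \(4d^2\), by \eqref{eq:discup}. If \(d=2\) and \(p^2\mid f(j)\), then \eqref{eq:size} shows that \(f(j)=cp^2\) for a nonzero integer \(c=O_K(1)\). For each such \(c\), the conic \(f(x)=cy^2\) is nondegenerate, because \(f\) has distinct roots. Its intersection with \([1,N]^2\) is covered by \(O(1)\) strictly convex arcs of length \(O(N)\). By Jarn\'ik's theorem~\cite{Jarnik}, each such arc contains \(O(N^{2/3})\) integer points, which gives the stated count.

Let \(\mathcal F\) be the family of nonzero vectors \(u_{p,i}\) with \(p\) good, indexed by the pairs \((p,i)\). For a fixed good \(p\), these vectors have disjoint supports by \eqref{eq:disclow}, so they have integer entries by \eqref{eq:gauss}. If \(u_{p,i}(j)\ge1\), then \(u_{p,i}\ge1\) on the whole residue class of \(j\) in \([N]\). By Claim~\ref{claim:local}(b), each \(u=u_{p,i}\in\mathcal F\) therefore has some number \(k=k(u)\le\lceil N/p\rceil\) of nonzero entries, one of which is a positive integer \(s=s(u)\), while the other \(k-1\) equal \(1\). We have \(s\le d\) by \eqref{eq:Lone}, and \(s=1\) when \(d=2\). Moreover, the supports of two members of \(\mathcal F\) share at most one index.

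For \(j\in[N]\), define
\[
 g_j=\frac1d\sum_{u\in\mathcal F}u(j),
 \qquad
 c_j=\sum_{\substack{u\in\mathcal F\\u(j)>0}}\frac{u(j)^2}{d\,u(j)+\|u\|^2-u(j)^2}.
\]
Then \(c_j\le g_j\le L(j)\le1\). Lemma~\ref{lem:proj}(ii) with \(T=d\) gives \(\ell_j\ge c_j\) for every \(j\). For \(j\in E\) we use instead
\[
 \frac{\ell_j}{1-\eta}>1\ge c_j+\frac25(1-g_j).
\]
Summing over \([N]\) and rearranging, we get
\begin{equation}\label{eq:master}
 \frac r{1-\eta}\ge\frac25\Bigl(|E|+\sum_{j\in J}g_j\Bigr)+\sum_{j=1}^N\Bigl(c_j-\frac25g_j\Bigr).
\end{equation}
By \eqref{eq:oneprime} and the bound on the number of bad primes, \(\sum_{j\in J}g_j=\sum_{j\in J}L(j)-o(Q)\). So Claim~\ref{claim:mass} applies to the first term of \eqref{eq:master}. Collecting the contribution of each \(u\in\mathcal F\), the second term equals
\begin{equation}\label{eq:second}
 \frac1d\sum_{u\in\mathcal F}\Bigl(\Phi_d(k,s)-\frac25(k+s-1)\Bigr),
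 \qquad\text{where}\quad
 \Phi_d(k,s)=\frac{ds^2}{ds+k-1}+\frac{d(k-1)}{d+k-2+s^2}
\end{equation}
and \(k=k(u)\), \(s=s(u)\).

\begin{claim}\label{claim:numeric}
Let \(d\ge2\), \(k\ge1\) and \(1\le s\le d\) be integers with \((d,s)\ne(2,2)\). Then
\[
 \Phi_d(k,s)\ge\frac25(s-1)+\frac{2k}{k+1}.
\]
\end{claim}

\begin{poc}
The function \(\Phi_d(k,s)\) is nondecreasing in \(d\), so in each case we take the least admissible \(d\). For \(s=1\), we have \(\Phi_2(k,1)=2k/(k+1)\).

For \(s=2\), we have \(\Phi_3(k,2)=3-6/(k+5)\), and the assertion becomes
\(
 \frac35+\frac2{k+1}\ge\frac6{k+5}.
\)
When \(k\le4\), the left side is at least \(1\) and the right side is at most \(1\). When \(k\ge5\), the right side is at most \(3/5\).

For \(s\ge3\), put \(y=k-1\). Using \((s^2+y)^2\ge4s^2y\), we find
\[
 \Phi_s(k,s)=s-\frac{s(s-1)y}{(s^2+y)(s^2+y+s-1)}\ge s-\frac{s-1}{4s}.
\]
Therefore
\(
 \Phi_s(k,s)-\frac25(s-1)\ge1+(s-1)\bigl(\frac35-\frac1{4s}\bigr)\ge1+2\cdot\frac{31}{60}>2.
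\)
\end{poc}

By Claim~\ref{claim:numeric}, the summand in \eqref{eq:second} is at least \(-\psi(k)\), where
\[
 \psi(k)=\max\Bigl\{0,\frac{2k}5-\frac{2k}{k+1}\Bigr\}.
\]
This function vanishes for \(1\le k\le4\) and is increasing for \(k\ge4\). Each good prime gives at most \(d\) members of \(\mathcal F\), so \eqref{eq:second} is at least \(-\sum_{N/K<p<N}\psi(\lceil N/p\rceil)\). For each \(2\le k\le K\), there are \((1+o(1))Q/(k(k-1))\) primes with \(\lceil N/p\rceil=k\). Furthermore,
\[
 \sum_{k=2}^K\frac{\psi(k)}{k(k-1)}
 =\sum_{k=5}^K\Bigl(\frac2{5(k-1)}-\frac2{k^2-1}\Bigr)
 =\frac25\Bigl(H_{K-1}-\frac{11}6\Bigr)-\frac9{20}+O(1/K).
\]
Inserting these estimates and Claim~\ref{claim:mass} into \eqref{eq:master}, we arrive at
\begin{align*}
 \frac r{(1-\eta)Q}
 &\ge\frac25\bigl(H_{K-1}-1-\log2\bigr)-\frac25\Bigl(H_{K-1}-\frac{11}6\Bigr)+\frac9{20}-O(K^{-1/4})-o(1)\\
 &=\frac{47}{60}-\frac25\log2-O(K^{-1/4})-o(1).
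\end{align*}
Since \(\frac{47}{60}-\frac25\log2=0.50607\ldots\) and \(\eta=K^{-1/2}\), taking first \(K\) and then \(N\) large gives \eqref{eq:goal}. Theorem~\ref{thm:rank} is proved. \qed

\section{Proof of Theorem~\ref{thm:main}}
We may assume that \(B\) is finite. Let \(P\subseteq BB\) be a progression of length \(N\). Its nonzero terms lie in the group generated by \(B\setminus\{0\}\), so \(|B|\ge\rk(P)\). If \(0\notin P\), then Theorem~\ref{thm:rank} gives \(|B|\ge0.505\,N/\log N\), which exceeds the required bound for large \(N\).

Suppose that \(0\in P\), and take \(\mu\) as in \eqref{eq:zero}. After removing \(0\) from \(B\) and dividing the other elements by a square root of \(\mu\), we have \(B\subseteq\mathbb C^\times\) and \([M]\subseteq BB\).

We shall contract a family of edges with independent labels, and then count the remaining vertices through their images in a quotient. This device was used by Zhelezov~\cite{Z3} for integer progressions, and by Xu~\cite{Xu}, in the language of contractions and colorings, for additive bases.

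Put \(m=\pi(M^{1/3})\), and let \(V\) be the space of linear forms over \(\mathbb Q\) in the \(m\) variables \(x_p\), one for each prime \(p\le M^{1/3}\). The logarithms of the primes are linearly independent over \(\mathbb Q\). So there is a \(\mathbb Q\)-linear map \(\theta:\mathbb R\to V\) with \(\theta(\log p)=x_p\) for \(p\le M^{1/3}\), and \(\theta(\log p)=0\) for all larger primes. For \(b\in B\), put \(\varphi(b)=\theta(\log|b|)\), and color \(b\) by the quadratic form \(\varphi(b)^2\). Let \(\mathcal Q\) be the set of nonzero colors that occur.

\begin{claim}\label{claim:contract}
\(|B|\ge\pi(M)-m+|\mathcal Q|\).
\end{claim}

\begin{poc}
For each prime \(p\) with \(M^{1/3}<p\le M\), fix a representation \(p=bb'\) in \(BB\) and join \(b\) to \(b'\), allowing loops. This gives a graph on \(B\) with \(\pi(M)-m\) edges. Along each edge we have \(\varphi(b)=-\varphi(b')\). Thus the coloring is constant on components, and passes to the graph in which every component is contracted to a point.

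Consider a component with \(v\) vertices and \(e\) edges, and let \(U\) be the \(\mathbb Q\)-span of the numbers \(\log|b|\) over its vertices. Then \(\dim U\le v\), and \(U\cap\ker\theta\) contains the \(e\) independent numbers \(\log p\) belonging to its edges. Hence \(v\ge e+\dim\theta(U)\). In particular \(v\ge e\), and \(v\ge e+1\) if the color of the component is nonzero. Summing over all components proves the claim.
\end{poc}

It remains to bound the number of colors from below. We split each monomial according to which variable has the higher degree, in the manner of the Croot--Lev--Pach lemma~\cite{CLP}.

\begin{claim}\label{claim:cubes}
\(m|\mathcal Q|\ge\binom m3\).
\end{claim}

\begin{poc}
Let \(p<q<s\le M^{1/3}\) be primes. Then \(pqs\le M\), so \(pqs=bb'\) for some \(b,b'\in B\). With \(y=\varphi(b)\) and \(z=\varphi(b')\), we have
\[
 (x_p+x_q+x_s)^3=(y+z)^3=y^2(y+3z)+z^2(z+3y).
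\]
Thus all \(\binom m3\) cubes of this form lie in the space \(\sum_{F\in\mathcal Q}F\cdot V\), whose dimension is at most \(m|\mathcal Q|\). They are linearly independent, because the monomial \(x_px_qx_s\) occurs in exactly one of them.
\end{poc}

By the prime number theorem, \(m=(3+o(1))M^{1/3}/\log M\). Claims~\ref{claim:contract} and~\ref{claim:cubes} now give
\[
 |B|\ge\pi(M)-m+\frac{(m-1)(m-2)}6=\pi(M)+\Bigl(\frac32+o(1)\Bigr)\frac{M^{2/3}}{\log^2M},
\]
and Theorem~\ref{thm:main} follows. \qed

\end{document}
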